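# A Short Proof that Almost-Sure Energy-Parity Stochastic Games are in NP and coNP

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mayr, Schewe, Totzke and Wojtczak proved that one can decide in NP ∩ coNP whether the maximizer in a simple stochastic game can, with probability 1, satisfy a parity condition without exhausting a given initial energy $k$. They obtained the same bound for deciding whether some $k$ suffices and whether a given $k$ is the least that does. We give a short proof of all three statements. Each player's certificate is an attractor decomposition labelled with solutions of linear inequalities. The proof uses no earlier theorem on energy or parity objectives, only Kohlberg's invariant half-line theorem and textbook facts. It also shows that whenever the maximizer cannot win almost surely, a memoryless minimizer strategy prevents it.

## 1 Introduction

A *simple stochastic game* (SSG) models a controller that faces both an adversary and random faults. The states of a finite graph are divided among maximizer (he), minimizer (she) and chance, and the owner of the current state picks the next edge. Edges carry integer rewards and states carry priorities. The *energy-parity objective* has two parts: the initial energy $k$ plus the rewards collected must never be negative, and the least priority seen infinitely often must be even.

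Mayr, Schewe, Totzke and Wojtczak [17] proved that deciding whether maximizer can meet this objective almost surely is in NP ∩ coNP. There are two obstacles. First, winning strategies may need infinite memory, even without a minimizer [16], so they cannot simply be guessed. Second, the mean payoff does not determine the winner. A fair random walk and a cycle of reward zero both have mean payoff zero, but only the walk exhausts every initial energy.

**Our contributions.** We reprove the main theorem of [17] in full, covering a given initial energy, an unknown one, and the test for minimality (Theorem 14 and Corollary 15). The proof has three ingredients.

1. Minimizer receives two extra moves. She may dictate the outcome of a random state, and she may restart the game while paying maximizer $k$ units. Each use costs her a visit to priority 0. In the enlarged game, a certificate for the long-run behavior of the energy also enforces the exact bound $k$.
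2. In every subgame, either a potential function shows that maximizer can *charge*, or one shows that minimizer can *drain* him in a region that he cannot leave (Lemma 7). This one alternative settles all cases of mean payoff zero.
3. The usual attractor recursion for parity games turns the alternative into a small certificate for one of the players. Its soundness rests on one supermartingale for each player.

The conclusion of [17] conjectures that minimizer needs no memory. Our proof confirms this for the almost-sure problem (Corollary 16).

*Example 1.* The following game is a variant of the running example of [17]. At state $s$, maximizer moves to $x$ or to $y$. The random state $x$ returns to $s$, with reward $+1$ with probability $2/3$ and with reward $-1$ otherwise. At $y$, minimizer either returns to $s$ or moves with reward $+1$ to a state $z$, which leads to $s$. All other rewards are 0. State $z$ has priority 1 and the others have priority 2.

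Maximizer wins almost surely with $k=0$ by choosing $y$ when his energy is 0 and $x$ otherwise. After each visit to $z$, the energy stays positive forever with probability $1/2$. Hence $z$ is almost surely visited only finitely often.

**Previous work on combined objectives.** The proof in [17] is the only one we know of; later work [8, 9] builds on it. It describes the winning set by a fixed point over two auxiliary objectives, Gain and Bailout. Bailout is reduced in four steps to non-stochastic energy-parity games [4]. The treatment of Gain uses the theory of submixing objectives [13], the solution of the one-player case [3, 16], and a tail bound for one-counter processes [2]. Its NP bound takes three further game transformations, which build an exponentially large game and then prune it. None of these results or constructions is needed here.

We do borrow several ideas.

- Alternating between a safe strategy that gains energy and a risky one that may win comes from [16, 17]. Potentials also occur in [17], as biases.
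- Our charging pairs are a stochastic version of the good-for-energy strategies of Chatterjee and Doyen [4].
- The recursion is Zielonka's [19]. Certificates of this shape have been used for energy-parity games [4] and for mean-payoff parity games, with and without chance [5, 10].
- Encoding priorities by rewards of alternating sign is standard [4, 6, 14], as is the exponential supermartingale of ruin theory.
- Restart moves are used for energy games in [1]. Gadgets that hand random choices to the players in exchange for priorities appear in [3, 7]. Unlike those gadgets, ours keeps the random move available.

The new parts are Lemma 7 and the use of the two extra moves to make a separate treatment of Bailout unnecessary.

**Structure of the paper.** Section 2 fixes notation and lists the facts that we cite. Section 3 defines the certificates, states the characterization, and shows that some player always has a certificate. Sections 4 and 5 prove soundness for maximizer and for minimizer. Section 6 derives the complexity bounds.

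## 2 Preliminaries

**Games, Strategies, Measures.** An SSG $\mathcal G$ is a finite directed graph $(V,E)$ in which every state has an outgoing edge. Parallel edges are allowed. Each state belongs to maximizer (Max), belongs to minimizer (Min), or is random. A random state $u$ has a rational distribution $\lambda_u$ on its outgoing edges, and edges of probability zero are deleted. The game comes with rewards $r:E\to\mathbb Z$ and priorities $p:V\to\mathbb N$. All numbers are written in binary.

A *run* is an infinite path. A *strategy* maps each finite path that ends in a state of its player to a distribution on the outgoing edges. It is *memoryless deterministic* (MD) if it always picks the same edge at each state. Strategies $\sigma$ of maximizer and $\tau$ of minimizer induce the usual probability measure $\mathbb P^{\sigma,\tau}_s$ on the runs from $s$.

**Objectives.** The reward of a finite path is the sum of its edge rewards. The *total reward* at a position of a run is the reward of the prefix up to that position. For $k\in\mathbb N$, the set $\mathsf{EN}(k)$ consists of the runs whose total reward is always at least $-k$. The set $\mathsf{PAR}$ consists of the runs in which the least priority seen infinitely often is even. Maximizer *wins an objective $O$ almost surely* from $s$ if some $\sigma$ satisfies $\mathbb P_s^{\sigma,\tau}(O)=1$ for all $\tau$.

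**Subgames, Attractors, End Components.** A *subgame* is a set $H\subseteq V$ that contains some successor of each of its states and all successors of its random states. We identify it with the game it induces. For an MD strategy $\sigma$ in $H$, the graph $H[\sigma]$ keeps only the chosen edge at each state of that player.

Let $P$ be a player and $\bar P$ the opponent. A subgame $T\subseteq H$ is a *$P$-trap* in $H$ if no edge leads from a state of $P$ in $T$ to $H\setminus T$. A $P$-trap in a $P$-trap in $H$ is a $P$-trap in $H$.

The *attractor* $\mathrm{Attr}_P(D)$ of $D\subseteq H$ is computed in $H$ as follows. Start with $D$, whose states have *rank* 0. Repeatedly add one state that is

- random or owned by $P$, and has some successor in the set, or
- owned by $\bar P$, and has all its successors in $H$ in the set.

The $i$-th state added has rank $i$. The *attractor strategy* of $P$ picks an edge that lowers the rank. By construction, $H\setminus \mathrm{Attr}_P(D)$ is a $P$-trap in $H$.

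An *end component* is a nonempty strongly connected set of edges that contains all outgoing edges of each random state on it. It is *even* or *odd* according to the least priority of its states.

**Classical Facts.** The proof relies on the following four facts.

**(F1)** (Kohlberg [15].) Let $F:\mathbb R^n\to\mathbb R^n$ be piecewise affine, with finitely many pieces, and nonexpansive in the maximum norm. Then there are $h,g\in\mathbb R^n$ with $F(h+tg)=h+(t+1)g$ for all $t\ge0$.

**(F2)** (See [18].) For a fixed matrix $A$, the set of vectors $b$ for which $Ax\ge b$ is solvable is a polyhedron, and hence closed. A solvable system of rational linear equations and strict inequalities has a rational solution of polynomial bit size.

**(F3)** (See [12].) A nonnegative supermartingale $(Z_j)$ with $Z_0=1$ almost surely converges to a finite limit, and $\mathbb P(\sup_j Z_j\ge a)\le 1/a$ for $a>0$. A supermartingale with bounded increments almost surely converges to a finite limit on the event that it is bounded below.

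**(F4)** (See [11].) Under any strategies, the edges that a run takes infinitely often almost surely form an end component.

## 3 Characterizing Energy-Parity via Charging and Draining

The characterization, Theorem 5, needs three definitions. They describe the basic witnesses, the rules for combining them, and the game to which the rules are applied.

A *potential* on a subgame $H$ is a function $h:H\to\mathbb R$. The *slack* of an edge $e$ from $u$ to $v$ is
$$\Delta_h(e)=r(e)+h(v)-h(u).$$
Along any path, the sum of the slacks differs from the reward by at most $\max h-\min h$. For a distribution $\mu$ on the edges leaving a state, $\Delta_h(\mu)$ denotes the expected slack. The *drift* of a random state $u$ is $\Delta_h(\lambda_u)$. An end component is *tight* if all its edges have slack zero.

**Definition 2.** A *charging pair* for $H$ consists of an MD maximizer strategy $\sigma$ in $H$ and a potential $h$ such that:

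- **(C1)** every edge of $H[\sigma]$ with negative slack leaves a random state of drift $>0$;
- **(C2)** every tight end component of $H[\sigma]$ is even.

A *draining pair* for $H$ consists of an MD minimizer strategy $\tau$ in $H$ and a potential $h$ such that:

- **(D1)** every edge of $H[\tau]$ with positive slack leaves a random state of drift $\le0$;
- **(D2)** every tight end component of $H[\tau]$ is odd.

**Definition 3.** We define the *$P$-certified* subgames inductively. A *$P$-dominion* of $H$ is a nonempty $P$-certified $\bar P$-trap in $H$.

The empty subgame is certified for both players, and every subgame with a draining pair is Min-certified. Further, $H$ is $P$-certified if there is a nonempty $D\subseteq H$ such that $H\setminus\mathrm{Attr}_P(D)$ is $P$-certified and one of the following holds.

- **(a)** $D$ is a $P$-dominion of $H$, and $D\ne H$.
- **(b)** $D$ is the set of states of least priority in $H$. If $P=\mathrm{Min}$, this priority is odd. If $P=\mathrm{Max}$, it is even and $H$ has a charging pair.

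**Definition 4.** Given $\mathcal G$, a state $s$ and $k\in\mathbb N$, we build a game $\mathcal G'$. For each $u\in V$, add a minimizer state $\hat u$ of priority $p(u)$. Redirect all edges into $u$ to $\hat u$, and then add an edge of reward 0 from $\hat u$ to $u$.

A *detour* of reward $c$ is a path of two edges, with rewards $c$ and 0, through a fresh minimizer state of priority 0. Add the following detours:

- for each $u\in V$, a *restart* of reward $k$ from $\hat u$ to $\hat s$;
- for each edge $e$ of $\mathcal G$ from a random state $u$ to a state $v$, an *override* of reward $r(e)$ from $\hat u$ to $\hat v$.

If minimizer takes no detours, playing $\mathcal G'$ from $\hat s$ is the same as playing $\mathcal G$ from $s$.

**Theorem 5.** *The following are equivalent.*

1. *Maximizer wins $\mathsf{EN}(k)\cap\mathsf{PAR}$ almost surely from $s$ in $\mathcal G$.*
2. *$\mathcal G'$ has a Max-dominion.*
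3. *$\mathcal G'$ is not Min-certified.*

*Example 6.* For the game of Example 1 with $k=0$, all of $\mathcal G'$ is Max-certified by rule (b). The charging pair moves from $s$ to $\hat y$, and its potential is $-1$ at $\hat x$ and 0 elsewhere. The rule removes exactly the detours.

The remaining subgame is certified by rule (a) with $D=\{\hat s,s,\hat x,x\}$, whose attractor covers it. Finally, $D$ is certified by rule (b) with the zero potential, because $x$ has drift $1/3$.

Section 4 proves $2\Rightarrow1$ and Section 5 proves $1\Rightarrow3$. The next two lemmas prove $3\Rightarrow2$.

**Lemma 7.** *Every nonempty subgame $H$ has a charging pair, or contains a nonempty Max-trap that has a draining pair.*

*Proof.* We perturb the game using two parameters $\varepsilon,\delta\in(0,1)$. Each state $u$ earns a bonus $\pi_\delta(u)=\delta(-\delta)^{p(u)}$. At a random state $u$, maximizer either pays $\varepsilon$, or lets minimizer pick an outgoing edge $e$ and replace $\lambda_u$ by the biased distribution $\lambda_u^e=\frac12\lambda_u+\frac12\mathbf 1_e$. Formally, with $e$ ranging over the edges of $H$ that leave $u$, put
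$$
\Phi(h)(u)=\begin{cases}
\max_e\Delta_h(e)&\text{if $u$ belongs to maximizer,}\\
\min_e\Delta_h(e)&\text{if $u$ belongs to minimizer,}\\
\max\{\Delta_h(\lambda_u)-\varepsilon,\ \min_e\Delta_h(\lambda^e_u)\}&\text{if $u$ is random.}
\end{cases}
$$
Each expression $h(u)+\Delta_h(\mu)$ is a constant plus a convex combination of coordinates of $h$. So the map $h\mapsto h+\pi_\delta+\Phi(h)$ is piecewise affine and nonexpansive. By (F1), there are $h,g$ with
$$\pi_\delta+\Phi(h+tg)=g\qquad\text{for all }t\ge0.\tag{1}$$

*Two systems of inequalities.* Suppose first that $g\ge0$, and take $t=0$. Let $\sigma$ pick maximizing edges, and let $S$ be the set of random states at which the first term attains the maximum. Then $h$ solves
$$
\begin{aligned}
\Delta_h(e)&\ge-\pi_\delta(u)&&\text{for each edge $e$ of $H[\sigma]$ leaving a non-random $u$,}\\
\Delta_h(\lambda_u)&\ge\varepsilon-\pi_\delta(u)&&\text{for each $u\in S$,}\\
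\Delta_h(\lambda_u^e)&\ge-\pi_\delta(u)&&\text{for each edge $e$ leaving a random $u\in H\setminus S$.}
\end{aligned}\tag{I}
$$

Otherwise, let $T$ be the set on which $g$ takes its minimum, which is negative. Let $\mu$ be a distribution on the edges leaving some $u\in T$. If $\mu$ stays in $T$, then $\Delta_{h+tg}(\mu)=\Delta_h(\mu)$ for all $t$. If not, then $\Delta_{h+tg}(\mu)\to\infty$ as $t\to\infty$. Hence (1) implies that no maximizer edge or random edge leaves $T$, and that the minimizing edges stay in $T$ for large $t$.

Thus $T$ is a Max-trap. The minimizing choices for large $t$ give an MD strategy $\tau$ in $T$ and edges $e_u$ such that $h$ solves
$$
\begin{aligned}
\Delta_h(e)&\le-\pi_\delta(u)&&\text{for each edge $e$ of $T[\tau]$ leaving a non-random $u$,}\\
\Delta_h(\lambda_u)&\le\varepsilon-\pi_\delta(u)&&\text{for each random $u\in T$,}\\
\Delta_h(\lambda_u^{e_u})&\le-\pi_\delta(u)&&\text{for each random $u\in T$.}
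\end{aligned}\tag{II}
$$

There are finitely many choices of $\sigma,S,T,\tau$ and $(e_u)$, and the parameters occur only on the right-hand sides. We can therefore pass to a limit.

*Case 1: for some fixed $\varepsilon$, a system (I) is solvable for arbitrarily small $\delta$.* Fix $\sigma$ and $S$ that work along a sequence $\delta\to0$. By (F2), some $h_0$ solves (I) with $\pi_\delta$ replaced by 0. We show that $(\sigma,h_0)$ is a charging pair.

Under $h_0$, edges leaving non-random states have nonnegative slack, and states in $S$ have positive drift. At any other random state $u$, each outgoing edge $e$ satisfies $\Delta_{h_0}(\lambda_u)+\Delta_{h_0}(e)\ge0$, so a negative slack forces a positive drift. This is (C1).

For (C2), let $C$ be an end component of $H[\sigma]$ that is tight for $h_0$. For a state $u$ on $C$, let $\mu_u=\lambda_u$ if $u$ is random, and otherwise let $\mu_u$ be uniform on the edges of $C$ that leave $u$. This defines an irreducible Markov chain, whose stationary distribution $\nu$ is positive. By stationarity, $\sum_u\nu(u)\Delta_h(\mu_u)$ does not depend on $h$. It vanishes for $h_0$, so it vanishes for all $h$.

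Every solution $h$ of (I) satisfies $\Delta_h(\mu_u)\ge-\pi_\delta(u)$. For random $u\notin S$, this holds because $\lambda_u=\sum_e\lambda_u(e)\lambda^e_u$. Averaging gives
$$\sum_u\nu(u)\,\pi_\delta(u)\ge0$$
for arbitrarily small $\delta$. For small $\delta$, this sum has the sign of $(-1)^d$, where $d$ is the least priority on $C$. So $C$ is even.

*Case 2: otherwise.* For every $\varepsilon$, some system (II) is solvable for each sufficiently small $\delta$. Fix $T$, $\tau$ and $(e_u)$ that work along a sequence $(\varepsilon,\delta)\to(0,0)$. By (F2), some $h_0$ solves (II) with all right-hand sides 0. This gives (D1).

For a tight end component of $T[\tau]$, repeat the averaging argument with $\mu_u=\lambda_u^{e_u}$ at random states. This distribution has the same support as $\lambda_u$, so the chain is again irreducible. We get $\sum_u\nu(u)\pi_\delta(u)\le0$ for arbitrarily small $\delta$, so the component is odd. This is (D2). ∎

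**Lemma 8.** *For each player $P$, every subgame $H$ is $P$-certified or has a $\bar P$-dominion.*

*Proof.* We use induction on $|H|$, for both players at once. Suppose that $H$ is nonempty and has no $\bar P$-dominion. For any nonempty $D\subseteq H$, the set $H\setminus\mathrm{Attr}_P(D)$ is a smaller $P$-trap. It therefore has no $\bar P$-dominion either, and is $P$-certified by induction. So it suffices to find a set $D$ as in (a) or (b).

First let $P=\mathrm{Max}$, and let $L$ be the set of states of least priority in $H$. Suppose this priority is even. As $H$ has no Min-dominion, Lemma 7 gives a charging pair, and (b) applies.

Suppose it is odd. Then the Min-trap $H\setminus\mathrm{Attr}_{\mathrm{Min}}(L)$ is not Min-certified, since otherwise (b) would make $H$ a Min-dominion of itself. By induction, this trap has a Max-dominion $D$. Then $D\neq H$ is also a Max-dominion of $H$, and (a) applies.

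Now let $P=\mathrm{Min}$. As $H$ has no Max-dominion, it is not Max-certified. By the case just proved, it has a Min-dominion $D$. Either $D=H$ and we are done, or (a) applies. ∎

## 4 Charging

This section proves the implication $2\Rightarrow1$ of Theorem 5, together with a bound on the energy needed. Put $K=|V|\cdot\max_{e\in E}|r(e)|$, where $V$ and $E$ refer to the original game $\mathcal G$.

**Theorem 9.** *If $\mathcal G'$ has a Max-dominion, then maximizer wins $\mathsf{EN}(\min\{k,K\})\cap\mathsf{PAR}$ almost surely from $s$ in $\mathcal G$.*

We first determine what a single charging pair guarantees.

**Lemma 10.** *Let $(\sigma,h)$ be a charging pair for $H$. There are $M,\theta>0$ such that $\sigma$ ensures the following, from every state and against every minimizer strategy in $H$.*

1. *For each $m\in\mathbb N$, the run violates $\mathsf{EN}(m)$ with probability at most $M\exp(-\theta m)$.*
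2. *Almost surely, the total reward tends to $\infty$ or $\mathsf{PAR}$ holds.*

*Proof.* At a random state $u$ of positive drift, the function $\theta\mapsto\sum_e\lambda_u(e)\exp(-\theta\Delta_h(e))$ has value 1 and negative derivative at 0. Fix $\theta>0$ so small that all these functions are at most 1. By (C1), the edges of $H[\sigma]$ leaving any other state have nonnegative slack.

Let $Y_j$ be the sum of the first $j$ slacks of the run. Then $Z_j=\exp(-\theta Y_j)$ is a nonnegative supermartingale with $Z_0=1$. The inequality in (F3) gives item 1, with $M=\exp(\theta(\max h-\min h))$.

By (F3), $Z_j$ converges almost surely. If the limit is 0, then $Y_j$ and the total reward tend to $\infty$. Otherwise $Y_j$ converges. The slacks take finitely many values, so they are then eventually zero. By (F4) and (C2), almost every such run satisfies $\mathsf{PAR}$. ∎

Call a maximizer strategy in $H$ *promising* if there are $c\in\mathbb N$ and $\alpha>0$ with the following property: from every state and against every minimizer strategy in $H$, it gives $\mathsf{PAR}$ probability 1 and $\mathsf{EN}(c)$ probability at least $\alpha$.

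**Lemma 11.** *Let $H$ be Max-certified.*

1. *Maximizer has a promising strategy in $H$.*
2. *Suppose $H$ is obtained by rule (b), with charging pair $(\sigma,h)$. For each $N\in\mathbb N$, some strategy $\sigma_N$ wins $\mathsf{PAR}$ almost surely in $H$ from every state, and proceeds in rounds $i=1,2,\dots$ as follows. Round $i$ begins with a charging phase, in which it follows $\sigma$. A second phase comes next, and the total reward is at least $N+i$ at all its positions, endpoints included. Either phase may last forever.*

*Proof.* We use induction on $|H|$. Let $H\neq\emptyset$, let $D$ be the set in the rule that certifies $H$, and put $B=H\setminus\mathrm{Attr}_{\mathrm{Max}}(D)$. By induction, $B$ has a promising strategy, with constants $c_B,\alpha_B$. If $B$ is empty, take $c_B=0$ and $\alpha_B=1$.

Let $R$ be the largest absolute reward in $H$. Let $q$ be the least probability of a random edge, or 1 if there is none. Put
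$$c=c_B+(|H|+1)R,\qquad \alpha=\alpha_B\,q^{|H|}.$$

In an *attempt*, maximizer starts the promising strategy of $B$ afresh and follows it while the run is in $B$. Once the run is in the attractor, which may be immediately, he follows the attractor strategy. From then on, the attempt stops as soon as the run is in $D$ or a random move fails to lower the rank.

An attempt *succeeds* if none of its prefixes has reward below $-c$, and it either stops in $D$ or never stops. After any history, and against any minimizer strategy in $H$:

- **(A1)** almost surely, an attempt that never stops satisfies $\mathsf{PAR}$;
- **(A2)** an attempt succeeds with probability at least $\alpha$.

To see this, note that only minimizer can leave $B$. Redirecting her exits to edges inside $B$ gives a strategy in $B$ and does not decrease the probability of any path inside $B$. So staying in $B$ forever while violating $\mathsf{PAR}$ has probability 0, and losing more than $c_B$ while in $B$ has probability at most $1-\alpha_B$. The rest of the attempt takes at most $|H|+1$ steps and reaches $D$ with probability at least $q^{|H|}$.

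*Rule (a).* By induction, $D$ has a promising strategy, with constants $c_D,\alpha_D$. Maximizer repeats attempts until one stops in $D$. He then follows that strategy forever, which is possible because $D$ is a Min-trap.

By (A2), there are almost surely only finitely many attempts. With (A1), it follows that $\mathsf{PAR}$ holds almost surely. Considering only runs whose first attempt succeeds, we see that $\mathsf{EN}(c+c_D)$ has probability at least $\alpha\alpha_D$.

*Rule (b).* Round $i$ of $\sigma_N$ has the following two phases.

- **Charge.** Follow $\sigma$ for at least one step, until the total reward is at least $N+i+c+R$.
- **Attempt.** Make one attempt, and abort it if its own reward falls below $-c$.

The total reward is at least $N+i$ throughout the second phase. Successful attempts are never aborted.

A charging phase that never ends has total reward bounded above, so it almost surely satisfies $\mathsf{PAR}$ by Lemma 10(2). An attempt that never ends almost surely satisfies $\mathsf{PAR}$ by (A1). If there are infinitely many rounds, then by (A2) almost surely infinitely many attempts succeed. These stop in $D$, so the least priority of $H$, which is even, is seen infinitely often. This proves item 2.

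The total reward can be negative only during charging phases, and the $i$-th such phase starts with total reward at least $i-1$. By Lemma 10(1), the probability of violating $\mathsf{EN}(m)$ is at most
$$\sum_{i\ge1}M\exp(-\theta(m+i-1)).$$
This is at most $1/2$ for large $m$, so $\sigma_N$ is promising. ∎

It remains to observe that the detours of $\mathcal G'$ remove all risk from the outermost charging phases.

*Proof of Theorem 9.* Let $H$ be a Max-dominion of $\mathcal G'$ that is minimal under inclusion. Rule (a) would produce a smaller one, so $H$ is obtained by rule (b), with some charging pair $(\sigma,h)$.

Every run of $\mathcal G'$ visits a state of the form $\hat u$, so $H$ contains such a state. As $H$ is a Min-trap, $\hat u\in H$ implies that $H$ contains $u$ and all detours from $\hat u$, including their targets. In particular, $\hat s\in H$.

Call an edge $e$ of $\mathcal G$ from $u$ to $v$ *usable* if $\hat u\in H$ and the copy of $e$ in $\mathcal G'$ belongs to $H[\sigma]$. For such an edge, $H[\sigma]$ has a path of reward $r(e)$ from $\hat u$ to $\hat v$ that avoids random states. It passes through $u$ if $u$ is not random, and is the override otherwise. By (C1), the slacks on this path are nonnegative, and so are those on a restart. Hence
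$$r(e)\ge h(\hat u)-h(\hat v)\qquad\text{and}\qquad h(\hat s)-h(\hat v)\ge-k.$$

Summing the first inequality shows that cycles of usable edges have nonnegative reward. Removing cycles, we see that every path of usable edges has reward at least $-K$. The two inequalities together show that such a path has reward at least $-k$ if it starts in $s$.

Let maximizer play $\mathcal G$ with the strategy $\sigma_K$ of Lemma 11, regarding minimizer as a player in $H$ who takes no detours. Then $\mathsf{PAR}$ holds almost surely, and all edges of $\mathcal G$ taken in charging phases are usable.

In the first charging phase, the total reward is therefore at least $-\min\{k,K\}$. During attempts it exceeds $K$. Every later charging phase starts above $K$ and loses at most $K$. Thus $\mathsf{EN}(\min\{k,K\})$ holds on every run. ∎

## 5 Draining

This section proves the implication $1\Rightarrow3$ of Theorem 5, in the following stronger form.

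**Theorem 12.** *If $\mathcal G'$ is Min-certified, then minimizer has an MD strategy $\tau$ in $\mathcal G$ such that $\mathbb P_s^{\sigma,\tau}(\mathsf{EN}(k)\cap\mathsf{PAR})<1$ for all $\sigma$.*

We first obtain a strategy in the certified game itself.

**Lemma 13.** *If $H$ is Min-certified, then minimizer has an MD strategy $\tau$ in $H$ with the following property. From every state and against every maximizer strategy in $H$, almost surely $\mathsf{PAR}$ fails or the total reward is unbounded below.*

*Proof.* By induction we construct $\tau$ so that every even end component of $H[\tau]$ lies in a subgame $T$ that has a draining pair of the form $(\tau|_T,h)$. This is immediate if $H$ is empty or has a draining pair.

Otherwise, let $D$ be the set in the rule that certifies $H$, and put $A=\mathrm{Attr}_{\mathrm{Min}}(D)$. Use the inductive strategy on $H\setminus A$ and the attractor strategy on $A\setminus D$. On $D$, use the inductive strategy under rule (a), and any edges of $H$ under rule (b).

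End components that avoid $A$ are covered by induction. An end component that meets $A$ contains a rank-lowering edge from each of its states in $A\setminus D$, so it meets $D$. Under (b), it is therefore odd. Under (a), no edge of $H[\tau]$ leaves $D$, so it lies in $D$ and is covered by induction. This completes the construction.

For each of the finitely many subgames $T$ that occur, fix its potential. Let $Y_j^T$ be the sum of the slacks of those among the first $j$ edges of the run that have both ends in $T$. No random edge leaves $T$, so (D1) makes $(Y_j^T)_j$ a supermartingale with bounded increments.

Discard the null sets of (F3) and (F4). Suppose that a remaining run satisfies $\mathsf{PAR}$ and has total reward bounded below. The edges it takes infinitely often form an even end component $C$, which lies in some $T$.

The run eventually stays in $T$, so $Y^T_j$ differs from its total reward by a bounded amount. Thus $Y_j^T$ is bounded below and, by (F3), converges. Every edge of $C$ then has slack zero, contradicting (D2). ∎

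*Proof of Theorem 12.* Let $\tau'$ be the strategy that Lemma 13 gives for $\mathcal G'$, and let $\tau$ be its restriction to the minimizer states of $\mathcal G$. Suppose that $\mathbb P_s^{\sigma,\tau}(\mathsf{EN}(k)\cap\mathsf{PAR})=1$ for some $\sigma$.

Define the *projection* of a history of $\mathcal G'$ from $\hat s$ as follows. Keep the part after the last restart, read each override as the corresponding random edge, and contract the edges from $\hat u$ to $u$. The result is a path of $\mathcal G$ from $s$. Let $\sigma'$ play as $\sigma$ does on the projection. We show that $\sigma'$ achieves $\mathsf{EN}(k)\cap\mathsf{PAR}$ almost surely against $\tau'$, which contradicts Lemma 13.

*Energy.* Take a history of positive probability under $(\sigma',\tau')$. Each edge of its projection is a possible choice of $\sigma$, of $\tau$, or of chance. So the projection has positive probability under $(\sigma,\tau)$, and its reward is at least $-k$. Consequently, each segment of the run that is closed by a restart has nonnegative reward, counting the $k$ units of the restart. The current segment has reward at least $-k$. Hence $\mathsf{EN}(k)$ holds.

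*Parity.* A run with infinitely many detours sees priority 0 infinitely often and satisfies $\mathsf{PAR}$. Now fix a history $w$ of positive probability that ends in a state $\hat u$. Given $w$, any finite continuation without detours is at most as likely as the corresponding continuation of the projection of $w$ under $(\sigma,\tau)$.

That projection has positive probability, so its continuations almost surely satisfy $\mathsf{PAR}$. Hence the runs that extend $w$, take no further detour and violate $\mathsf{PAR}$ form a null set. There are countably many $w$, so $\mathsf{PAR}$ holds almost surely. ∎

Lemma 8, Theorem 9 and Theorem 12 together prove Theorem 5.

## 6 The Main Results

It remains to check that the certificates are small and easy to verify.

**Theorem 14.** *Given an SSG $\mathcal G$, a state $s$ and $k\in\mathbb N$, deciding whether maximizer wins $\mathsf{EN}(k)\cap\mathsf{PAR}$ almost surely from $s$ is in NP ∩ coNP.*

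*Proof.* The game $\mathcal G'$ can be built in polynomial time. By Theorem 5, a positive answer is witnessed by a Max-dominion of $\mathcal G'$ with its derivation under Definition 3. A negative answer is witnessed by a derivation showing that $\mathcal G'$ is Min-certified.

*Size.* Each rule refers to at most two certified subgames, which are disjoint proper subsets of $H$. So the nonempty subgames in a derivation are distinct, and any two are nested or disjoint. Their number is at most twice the number of states of $\mathcal G'$.

Each of them carries at most one charging or draining pair. Definition 2 depends on the potential only through the signs of the slacks and drifts. Prescribing these signs gives a solvable system of rational linear equations and strict inequalities. By (F2), the potential can be chosen rational and of polynomial size.

*Verification.* Traps, attractors, (C1) and (D1) are checked directly. For (C2) and (D2), consider each priority $d$ of the forbidden parity that occurs in $H$. Take the edges of $H[\sigma]$, respectively $H[\tau]$, that have slack zero and join states of priority at least $d$. Repeatedly delete

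- edges that lie on no cycle, and
- edges that leave a random state one of whose outgoing edges is missing.

What remains is the union of the tight end components with all priorities at least $d$. The condition holds exactly when, for every such $d$, no remaining edge touches a state of priority $d$. All these checks take polynomial time. ∎

**Corollary 15.** *Deciding whether maximizer wins $\mathsf{EN}(k)\cap\mathsf{PAR}$ almost surely from $s$ for some $k$ is in NP ∩ coNP. So is deciding whether a given $k$ is the least such number.*

*Proof.* By Theorems 5 and 9, if some initial energy suffices, then $K$ does. The number $K$ has polynomially many bits, so Theorem 14 applies.

A given $k$ is the least sufficient energy exactly when $k$ suffices and either $k=0$ or $k-1$ does not suffice. The class NP ∩ coNP is closed under Boolean combinations. ∎

**Corollary 16.** *If maximizer does not win $\mathsf{EN}(k)\cap\mathsf{PAR}$ almost surely from $s$, then a single MD minimizer strategy keeps its probability below 1 against every maximizer strategy.*

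*Proof.* By Theorem 5, $\mathcal G'$ is Min-certified. Apply Theorem 12. ∎

## 7 Conclusion and Outlook

Almost-sure energy-parity games have certificates of the same kind for both players: an attractor decomposition with linearly many memoryless strategies and potentials. Maximizer's infinite memory serves only to schedule these strategies, and never appears in the certificate.

Corollary 16 concerns the almost-sure problem only. It does not say that a memoryless strategy minimizes the probability of winning. Also, Lemma 8 proves that a certificate exists but does not give a polynomial-time way to find one. A natural next question is whether its recursion can be absorbed into the operator of Lemma 7, which would reduce the whole problem to a single stochastic mean-payoff game.
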